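# Lifting curves simply: a proof with one semicircle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaster proved that every hyperbolic surface carries a closed curve with at most $n$ self-intersections that lifts to a simple curve in no cover of degree at most $n$. He deduced lower bounds for the degree in terms of length. We give a short proof. In a suitable model the curve is a semicircle of radius $r=\sqrt{n^2+n}$. The inequality $r>n$ gives the degree bound, and the inequality $r<n+1$ gives the self-intersection bound.

## 1. The theorem and earlier work

Let $S$ be a connected surface of finite type with $\chi(S)<0$, and let $\rho$ be a complete hyperbolic metric on $S$. Cusps, funnels and geodesic boundary are allowed. For a closed curve $\gamma$, let $\iota(\gamma,\gamma)$ be its geometric self-intersection number and $\ell_\rho(\gamma)$ its geodesic length. Let $\deg\gamma$ be the least degree of a cover to which $\gamma$ *lifts simply*, that is, in which it has a closed lift freely homotopic to a simple closed curve. Such a finite cover exists by Scott [S]. Put

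$$f_S(n)=\max\{\deg\gamma:\iota(\gamma,\gamma)\le n\},\qquad f_\rho(L)=\max\{\deg\gamma:\ell_\rho(\gamma)\le L\}.$$

Let $B$ be a Bers constant, so that $(S,\rho)$ has a geodesic pants decomposition whose cuffs have length at most $B$. A cusp counts as a cuff of length $0$.

**Theorem** (Gaster [G]). *Let $\epsilon>0$.*

1. *$f_S(n)\ge n+1$ for all $n\ge 0$.*
2. *$f_\rho(L)\ge L/(B+\epsilon)$ for all $L\ge L_0(\rho,\epsilon)$.*
3. *If $\rho$ has a cusp, then $f_\rho(L)\ge e^{L/(2+\epsilon)}$ for all $L\ge L_0(\rho,\epsilon)$.*

Parts 1 and 2 are the main theorem of [G], and part 3 is its companion for punctured surfaces. They improved the lower bounds of order $(\log n)^{1/3}$ and $(\log L)^{1/3}$ of Gupta and Kapovich [GK]. In the other direction:

- $f_\rho(L)=O(L)$ when there are no cusps (Patel [P]).
- $f_\rho(L)=O(Le^{L/2})$ when there are cusps (Aougab, Gaster, Patel and Sapir [AGPS]).
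- $f_S(n)\le 5(n+1)$ for orientable $S$ (Arenas and Neumann-Coto [AN]).

**Earlier proofs.** Gaster uses the curves $ab^n$ in a pair of pants, which Basmajian [B] had also studied. He first shows that a drawing of $ab^n$ is in minimal position, using a bigon criterion for immersed curves. He then draws a hypothetical cover of degree $k\le n$ as a ribbon graph. Inside it he finds a new incompressible pair of pants containing the lift, with two cases according to whether $k$ divides $n$. Finally he identifies the lift with $ab^{\lfloor n/k\rfloor}$ in the new pair of pants.

Aougab and Gaster [AG] later recast the obstruction as a general criterion. Roughly, a curve that enters an annulus, spirals $k$ times and leaves on the same side has degree at least $k$. To obtain part 1 this way, one must prove the criterion, determine the spiraling of $ab^n$ with no additive loss, and count its self-intersections separately.

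**What is new.** The contribution here is the proof. We keep Gaster's curves. Since simplicity is a topological property, we may test it after replacing the metric on the pair of pants by that of the thrice-punctured sphere. One quadratic equation then gives both the degree bound and the self-intersection bound, with the exact constants. No bigon criterion, ribbon graph, second pair of pants, case distinction or spiraling number is needed.

The underlying observation is that a wide semicircle crosses its translate by a cusp width. This is classical in the study of geodesics on modular surfaces; see Lehner and Sheingorn [LS], and [T, Lemma 2.2] for a recent statement. The length estimates in Step 3 are essentially Gaster's.

## 2. Three textbook facts

A closed geodesic is *primitive* if it is not a repeated traversal of a shorter one. Cutting off funnels affects neither closed geodesics nor degrees, so we assume there are none.

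**(F1)** A primitive closed geodesic on a hyperbolic surface is simple if it is freely homotopic to a simple closed curve [FM, Proposition 1.6]. The reason is that disjoint lifts to the hyperbolic plane have unlinked endpoints. This does not use orientability.

**(F2)** In a hyperbolic pair of pants whose cuffs are geodesics or cusps, a closed curve that is not homotopic to a power of a cuff is homotopic to a closed geodesic in the interior [FM, Proposition 1.3].

**(F3)** The maps
$$a(z)=\frac{z}{2z+1},\qquad b(z)=z+2$$
freely generate a group $\Gamma$ acting freely on the upper half-plane $\mathbb H$. The ideal quadrilateral with vertices $-1,0,1,\infty$ is a fundamental domain. Its vertical sides are paired by $b$ and its semicircular sides by $a$. The quotient $\mathbb H/\Gamma$ is a thrice-punctured sphere, and $b$ goes once around a puncture. See [R, §§16.18–16.20].

## 3. The proof

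Let $P\subset S$ be the interior of one pair of pants of the decomposition, and let $\beta$ be one of its cuffs. Identify $P$ with $\mathbb H/\Gamma$ by a diffeomorphism, not necessarily an isometry, so that $b$ goes once around $\beta$.

Part 1 is trivial for $n=0$, so let $n\ge1$ and put
$$g=b^na,\qquad g(z)=\frac{z}{2z+1}+2n .$$
The fixed points of $g$ are the roots of $z^2-2nz-n$. So $g$ is hyperbolic, and its axis $A$ is the semicircle with centre $n$ and radius
$$r=\sqrt{n^2+n},\qquad n<r<n+1 .$$
Consequently, for integers $k\ge1$,

$$A\text{ and }b^kA=A+2k\text{ cross once if }k\le n,\text{ and are disjoint if }k>n. \tag{$*$}$$

Loops around the punctures are parabolic in $\Gamma$, so by (F2) the class of $g$ contains a closed $\rho$-geodesic $\gamma_n\subset P$. This geodesic is primitive, because the exponent sum of $a$ in $g$ is $1$.

### Step 1: $\deg\gamma_n\ge n+1$

Suppose $\gamma_n$ lifts simply to a cover of $S$ of degree $d$. By (F1), the lifted geodesic is embedded. It lies in a component of the preimage of $P$. Write this component as $\mathbb H/H$ with $[\Gamma:H]\le d$, choosing $H$ within its conjugacy class so that the lift represents $g\in H$.

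Now apply (F1) to $\mathbb H/H$ with the metric coming from $\mathbb H$. It shows that $A$ projects to a simple geodesic, so $A$ crosses none of its $H$-translates. By $(*)$, none of $b,b^2,\dots,b^n$ lies in $H$. Hence the cosets $H,bH,\dots,b^nH$ are distinct, and $d\ge n+1$.

### Step 2: $\iota(\gamma_n,\gamma_n)\le n$

For $j\in\mathbb Z$, let $C_j$ be the semicircle with diameter $[j,j+1]$. Let $U\subset\mathbb H$ be the open region above all the $C_j$. By (F3), a point of $U$ is $\Gamma$-equivalent to a point of $\overline U$ only if the two differ by an even integer.

The endpoints $n\pm r$ of $A$ lie in $(-1,0)$ and $(2n,2n+1)$. So $A\cap \overline U$ is a single arc, with interior in $U$, running from $C_{-1}$ to $C_{2n}=g(C_{-1})$. This arc is one period of $g$, and it projects to a closed curve homotopic to $\gamma_n$. Every self-intersection of that curve comes from a pair $z,\,z+2k\in A$ with $k\ge1$. By $(*)$ there are only $n$ such pairs, and the crossings are transverse.

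Steps 1 and 2 prove part 1.

### Step 3: lengths

Choose a loop in $P$ parallel to $\beta$ with $\rho$-length at most $B+\epsilon/2$. Represent $b^na$ by walking from the base point to this loop, going around it $n$ times, walking back, and following a fixed loop representing $a$. This gives, with $K$ independent of $n$,
$$\ell_\rho(\gamma_n)\le K+n(B+\epsilon/2).$$
The right side is at most $n(B+\epsilon)$ once $n\ge 2K/\epsilon$. For large $L$, take $n=\lfloor L/(B+\epsilon)\rfloor$. Then $\ell_\rho(\gamma_n)\le L$, so Step 1 gives
$$f_\rho(L)\ge n+1>\frac{L}{B+\epsilon}.$$
This is part 2.

If $\rho$ has a cusp, choose $P$ and $\beta$ so that $\beta$ is that cusp, and take the loop to be a horocycle. Walk a further distance $\log n$ into the cusp before making the $n$ turns. The horocycle there is shorter by a factor of $n$. So, with $K'$ independent of $n$,
$$\ell_\rho(\gamma_n)\le K'+2\log n .$$
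For $L\ge K'$, take $n=\lfloor e^{(L-K')/2}\rfloor$. Step 1 gives $f_\rho(L)\ge n+1>e^{(L-K')/2}$, which exceeds $e^{L/(2+\epsilon)}$ for large $L$. This is part 3. ∎

## 4. Remarks

**Conventions.** The curves $\gamma_n$ are primitive. The theorem therefore holds whether or not proper powers are admitted as closed curves; they are excluded in [GK]. It also holds if $\deg$ is defined using elevations, that is, closed lifts of powers of the curve, as in [AG]. Indeed $g^m$ has the same axis as $g$, so Step 1 is unchanged.

**One short cuff suffices.** Step 3 uses only the length of $\beta$. On an orientable surface every simple closed geodesic is a cuff of some pants decomposition. So $B$ may be replaced in part 2 by the length of any simple closed geodesic. A lower bound in terms of the systole is also recorded in [AGPS], where it is credited to Gaster.
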